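\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\seq{\subseteq}
\def\inv{^{-1}}
\def\smd{\mathbin{\triangle}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cF{\mathcal{F}}

\title{A short proof of stable regularity in groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Conant, Pillay, and Terry that a $k$-stable subset $A$ of a finite group differs in at most $\epsilon|H|$ elements from a union of cosets of a normal subgroup $H$, whose index is bounded in terms of $k$ and $\epsilon$. A greedy argument produces a dense set each of whose right translates lies almost inside or almost outside $A$, and two counts turn any such set into a subgroup. The only result quoted is Ramsey's theorem for pairs. The same proof yields Conant's polynomial bound when normality is not required.
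\end{abstract}

\maketitle

\section{Introduction}

Let $k\geq 1$. A subset $A$ of a group $G$ is called \emph{$k$-stable} when no choice of $a_1,\ldots,a_k,b_1,\ldots,b_k\in G$ satisfies $a_ib_j\in A\Leftrightarrow i\leq j$ for all $i,j$. Terry and Wolf \cite{TW} showed that a stable subset of $\F_p^n$ is nearly full or nearly empty in every coset of some subspace of bounded codimension. Conant, Pillay, and Terry extended this to all finite groups, in the following two forms.

\begin{theorem}[{\cite[Theorem 1.2]{CPT}}]\label{thm:main}
Given $k\geq 1$ and $\epsilon>0$, there is an integer $n$ with this property. Whenever $A$ is a $k$-stable subset of a finite group $G$, some normal subgroup $H$ of index at most $n$ satisfies
\[
\min\{|C\cap A|,|C\setminus A|\}\leq\epsilon|H|\quad\text{for every coset $C$ of $H$.}
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{CPT}}]\label{thm:structure}
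Given $k\geq 1$ and $\epsilon>0$, there is an integer $n$ with this property. Whenever $A$ is a $k$-stable subset of a finite group $G$, there are a normal subgroup $H$ of index at most $n$ and a union $Y$ of cosets of $H$ with $|A\smd Y|\leq\epsilon|H|$.
\end{theorem}

The purpose of this note is to prove these theorems from scratch by a short counting argument. We also recover the refinements in \cite{CPT} concerning the definability of $H$ and the size of the error (Remarks \ref{rem:def} and \ref{rem:error}).

The original proof applies the local stable group theory of Hrushovski and Pillay \cite{HP} to an ultraproduct. Terry and Wolf \cite{TW2} later treated abelian groups quantitatively, using Fourier analysis and Bohr sets. The closest earlier work, and the simplest proof of the general case that we know, is due to Conant \cite{Co}. He considers the approximate stabilizer $\{x:|Ax\smd A|\leq\eta|G|\}$. He shows that the relation $x\in Ay\smd Az$ is stable, and then proves a gap lemma, which provides an $\eta$ for which the approximate stabilizer is a subgroup. Its index is bounded by Haussler's packing lemma, and the $\epsilon$-net theorem enters both in the gap lemma and in the analysis of cosets. Conant also obtains a polynomial bound for subgroups that need not be normal. Our argument gives this as well.

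\begin{theorem}\label{thm:poly}
Let $A$ be a $k$-stable subset of a finite group $G$, and let $0<\epsilon\leq 1$. There are a subgroup $K$ of index $O_k(\epsilon^{-2^{4^k}})$ and a union $Y$ of right cosets of $K$ with $|A\smd Y|\leq\epsilon|K|$.
\end{theorem}

The exponent stated in \cite{Co} is $k^{2^{4^k}}$ in place of $2^{4^k}$. (Left cosets are used there. This makes no difference, as $A\inv$ is also $k$-stable.)

Our method is to round $A$ first and take a stabilizer afterwards. We find one dense set $B$, with no algebraic structure, such that every translate $Bg$ lies almost inside or almost outside $A$. Let $Z$ be the set of those $g$ for which it lies almost inside. The \emph{exact} stabilizer of $Z$ is automatically a subgroup. It is large because it contains every $h$ for which $B$ and $Bh$ overlap appreciably, and a translate of $Z$ approximates $A$ by averaging. So we need neither a gap lemma nor any VC-theory, model theory, or Fourier analysis.

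Several of the ideas have precedents. Sets like $B$ are the \emph{good sets} of Malliaris and Shelah \cite{MS}. Their existence with an arbitrary error function (Lemma \ref{lem:good}) is known from the stable regularity lemmas for graphs in \cite{TW3,CT}. We include a direct proof, which avoids the usual passage through binary trees \cite{Ho}. It adapts the classical device of applying Ramsey's theorem to pairs of sets that agree on all earlier points, familiar from the work of Erd\H{o}s and Makkai \cite{EM} and Shelah \cite[Section II.2]{Sh}. Good sets are also used in \cite{TW,TW2}, but there they are subspaces or Bohr sets. The step that we believe to be new is Proposition \ref{prop:group}, by which an arbitrary dense good set suffices. It is a finite counterpart of taking the stabilizer of a generic type in stable group theory.

Section 2 constructs good sets and extracts subgroups from them. The three theorems are deduced in Section 3.

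\section{Good sets and their stabilizers}

Let $V$ be a nonempty finite set, and write $\mu(X)=|X|/|V|$ for $X\seq V$. A family $\cF$ of subsets of $V$ is \emph{$k$-stable} when no choice of $a_1,\ldots,a_k\in V$ and $F_1,\ldots,F_k\in\cF$ satisfies $a_i\in F_j\Leftrightarrow i\leq j$ for all $i,j$. A set $B\seq V$ is \emph{$\delta$-good for $\cF$} if every $F\in\cF$ satisfies
\[
\mu(B\cap F)\leq\delta\quad\text{or}\quad\mu(B\setminus F)\leq\delta.
\]
(Unlike \cite{MS}, we measure the error against $V$ rather than $B$.) We quote one fact, which is Ramsey's theorem with the bound $\binom{2k}{k}\leq 4^k$ of Erd\H{o}s and Szekeres \cite{ES}.

\begin{fact}\label{fact:ramsey}
If the pairs from a set of size $4^k$ are colored with two colors, then some subset of size $k+1$ has all of its pairs of the same color.
\end{fact}

The first step does not involve a group.

\begin{lemma}\label{lem:good}
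Given $k\geq 1$ and $f\colon\Z^+\to\Z^+$, there is $N=N(k,f)$ with this property. For any $k$-stable family $\cF$ on a nonempty finite set $V$, there are a positive integer $q\leq N$ and a set $B\seq V$ such that $\mu(B)\geq 1/q$ and $B$ is $1/f(q)$-good for $\cF$.
\end{lemma}

\begin{proof}
Define
\[
r=4^k,\qquad c=2^{2^r},\qquad n_0=1,\qquad n_{j+1}=f(cn_j),\qquad N=c\max_{j<r}n_j.
\]
We choose sets $V=B_0\supseteq B_1\supseteq\cdots$ with $\mu(B_j)\geq 1/n_j$, and points $a_1,a_2,\ldots$, as follows. Given $B_j$ and $a_1,\ldots,a_j$, write $F\sim_j F'$ if $F$ and $F'$ contain the same points among $a_1,\ldots,a_j$. Look for $F_{j+1}\sim_j F'_{j+1}$ in $\cF$ such that the set
\[
B_{j+1}:=B_j\cap(F_{j+1}\setminus F'_{j+1})
\]
has measure greater than $1/n_{j+1}$. If there is such a pair, pick any $a_{j+1}\in B_{j+1}$ and continue. If there is none, stop.

Suppose that the process yields $a_1,\ldots,a_r$. By construction,
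\[
a_i\in F_j\setminus F'_j\ \text{ if } i\geq j,\qquad\text{and}\qquad a_i\in F_j\Leftrightarrow a_i\in F'_j\ \text{ if } i<j.
\]
Color each pair $i<j$ according to whether $a_i\in F_j$. By Fact \ref{fact:ramsey}, we may pass to a subsequence of length $k+1$ on which the color is constant, and renumber. If $a_i\in F_j$ for all $i<j$, then $a_i\in F'_j\Leftrightarrow i<j$, so $a_1,\ldots,a_k$ and $F'_2,\ldots,F'_{k+1}$ violate $k$-stability. If $a_i\notin F_j$ for all $i<j$, then $a_i\in F_j\Leftrightarrow i\geq j$, so $a_k,\ldots,a_1$ and $F_k,\ldots,F_1$ violate it.

Hence the process stops at some $B_j$ with $j<r$. Put $q=cn_j\leq N$. As $n_{j+1}=f(q)$, stopping means that
\begin{equation*}
\mu(B_j\cap(F\setminus F'))\leq 1/f(q)\quad\text{for all $F\sim_j F'$ in $\cF$.}\tag{$\dagger$}
\end{equation*}
Choose a representative of each $\sim_j$-class in $\cF$. There are at most $2^r$ representatives, so they cut $B_j$ into at most $c$ cells, each of which is contained in or disjoint from any given representative. Let $B$ be a largest cell, so that $\mu(B)\geq 1/q$.

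Now let $F\in\cF$ have representative $F^*$. If $B\seq F^*$, then $B\setminus F\seq B_j\cap(F^*\setminus F)$. If $B\cap F^*=\emptyset$, then $B\cap F\seq B_j\cap(F\setminus F^*)$. So $B$ is $1/f(q)$-good by $(\dagger)$.
\end{proof}

The second step does not involve stability. From now on, $V$ is a finite group $G$.

\begin{proposition}\label{prop:group}
Let $A,B\seq G$, let $q\geq 1$, and let $0<\delta\leq 1/(4q^2)$. Suppose that $\mu(B)\geq 1/q$, and that every $g\in G$ satisfies $\mu(Bg\cap A)\leq\delta$ or $\mu(Bg\setminus A)\leq\delta$. Then there is $Y\seq G$ such that $\mu(A\smd Y)\leq q\delta$ and the subgroup $K=\{h\in G:hY=Y\}$ has index at most $2q$.
\end{proposition}

\begin{proof}
Let $Z=\{g\in G:\mu(Bg\setminus A)\leq\delta\}$, and let $S$ be the subgroup $\{h\in G:hZ=Z\}$. If $h\notin S$, then there is $g\in Z$ with $hg\notin Z$, and so
\[
\mu(B\cap Bh)=\mu(Bg\cap Bhg)\leq\mu(Bg\setminus A)+\mu(Bhg\cap A)\leq 2\delta.
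\]
Since $\sum_{h\in G}|B\cap Bh|=|B|^2$, averaging over $h$ gives
\[
\mu(B)^2\leq\mu(S)\mu(B)+2\delta.
\]
But $2\delta\leq\mu(B)^2/2$, so $\mu(S)\geq\mu(B)/2\geq 1/(2q)$.

Next, count the pairs $(b,g)\in B\times G$ for which exactly one of $bg\in A$ and $g\in Z$ holds. A given $g$ occurs in $|Bg\setminus A|$ such pairs if $g\in Z$, and in $|Bg\cap A|$ otherwise. In both cases this number is at most $\delta|G|$. A given $b$ occurs in $|A\smd bZ|$ such pairs. So some $b\in B$ satisfies
\[
|A\smd bZ|\leq\delta|G|^2/|B|\leq q\delta|G|.
\]
Take $Y=bZ$. Then $K=bSb\inv$, which has index at most $2q$.
\end{proof}

\section{Proof of the main results}

Let $A$ be a $k$-stable subset of a finite group $G$. The family $\{Ag\inv:g\in G\}$ is $k$-stable, because $a\in Ag\inv$ means $ag\in A$. Fix $f\colon\Z^+\to\Z^+$ with $f(q)\geq 4q^2$ for all $q$, and apply Lemma \ref{lem:good} to this family. After right multiplication by $g$, goodness of $B$ becomes the hypothesis of Proposition \ref{prop:group} with $\delta=1/f(q)$. So we obtain $q\leq N(k,f)$ and a set $Y\seq G$, with stabilizer $K$, such that
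\begin{equation*}
KY=Y,\qquad [G:K]\leq 2q,\qquad |A\smd Y|\leq\frac{q}{f(q)}|G|.\tag{$*$}
\end{equation*}
It only remains to choose $f$.

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Take $f(q)=4q^2(2q)!\lceil 1/\epsilon\rceil$ and $n=(2N(k,f))!$. With $q$, $Y$, and $K$ as in $(*)$, let $H\leq K$ be the kernel of the action of $G$ on the left cosets of $K$. Then $H$ is normal, of index at most $(2q)!\leq n$. Since $HY=Y$, the set $Y$ is a union of cosets of $H$. Finally, $|A\smd Y|\leq\epsilon|G|/(2q)!\leq\epsilon|H|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $n$, $H$, and $Y$ from Theorem \ref{thm:structure}. Each coset $C$ of $H$ is contained in $Y$ or disjoint from it, so one of $C\setminus A$ and $C\cap A$ lies in $A\smd Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Take $f(q)=4q^2\lceil 1/\epsilon\rceil$. By $(*)$, the set $Y$ is a union of right cosets of $K$, and $|A\smd Y|\leq\epsilon|G|/(4q)\leq\epsilon|K|$. In the proof of Lemma \ref{lem:good} we now have $n_{j+1}=Dn_j^2$, where $D=4c^2\lceil 1/\epsilon\rceil$. Thus $n_j=D^{2^j-1}$, and
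\[
[G:K]\leq 2cn_{r-1}\leq D^{2^r}=O_k(\epsilon^{-2^{4^k}}).\qedhere
\]
\end{proof}

The same argument gives the supplementary statements of \cite[Section 3]{CPT} on definability and on the error term.

\begin{remark}\label{rem:def}
The set $Y$ is a Boolean combination of fewer than $4^k$ left translates of $A$, regardless of $\epsilon$. Indeed, since $2\delta<\mu(B)$, the two alternatives in the definition of goodness exclude each other. So $g\in Z$ exactly when the representative of $Ag\inv$ contains $B$, and this depends only on which of $a_1g,\ldots,a_jg$ lie in $A$. Hence $Y=bZ$ is a Boolean combination of the sets $ba_i\inv A$ for $i\leq j<4^k$.

Now consider the subgroup $L=\{h\in G:Yh=Y\}=\bigcap_{g\in Y}g\inv Y$. As $Y$ has at most $n$ distinct left translates, $L$ is a Boolean combination of at most $4^kn$ left translates of $A$. A normal subgroup stabilizes $Y$ on the left exactly when it does so on the right, so $K$ and $L$ contain the same normal subgroups of $G$. The largest of these is $H$. Therefore $H$ is the intersection of the conjugates of $L$, which is the description in \cite[Remark 3.1]{CPT}.
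\end{remark}

\begin{remark}\label{rem:error}
Fix any $\gamma\colon\Z^+\to\R^+$. In the proof of Theorem \ref{thm:structure}, replace $\lceil 1/\epsilon\rceil$ by the maximum of $\lceil 1/\gamma(m)\rceil$ over $m\leq(2q)!$. We then obtain $|A\smd Y|\leq\gamma([G:H])|H|$, with $[G:H]$ bounded in terms of $k$ and $\gamma$. This is \cite[Remark 3.2]{CPT}.
\end{remark}

\begin{remark}
The value of $n$ in Theorem \ref{thm:structure} is explicit. It comes from fewer than $4^k$ iterations of a function of factorial growth, so it is bounded by a tower of exponentials in $1/\epsilon$ whose height depends only on $k$. The bound for normal subgroups in \cite{Co} has the same shape.
\end{remark}

For completeness, we finish with the consequence for graphs drawn in \cite[Corollary 3.5]{CPT}. Let $\Gamma$ be the bipartite graph on two copies of $G$ in which $a$ is joined to $b$ when $ab\in A$.

\begin{corollary}
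Let $A$, $G$, and $H$ be as in Theorem \ref{thm:main}. Between any two cosets $C$ and $C'$ of $H$, one on each side, $\Gamma$ induces a regular graph whose degree is at most $\epsilon|H|$ or at least $(1-\epsilon)|H|$.
\end{corollary}

\begin{proof}
By normality, $aC'=CC'=Cb$ for all $a\in C$ and $b\in C'$. So every degree equals $|A\cap CC'|$, and $CC'$ is a coset of $H$.
\end{proof}

\end{document}
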